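\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title[The Keller-Segel sharp interface limit through collisions]{The sharp interface limit of a Keller-Segel system through collisions: Hele-Shaw flow and adhesion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\div{\mathrm{div}\,}
\def\Per{\mathrm{Per}}
\def\y{\mathbf y}
\newcommand{\J}{\mathscr J}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The parabolic-elliptic Keller-Segel system with porous medium diffusion is known to converge to the Hele-Shaw flow with surface tension if no energy is lost in the limit. We identify the limit without this assumption, in every dimension and for all times, for well-prepared radial data with finitely many interfaces. It is a Hele-Shaw flow in which colliding aggregates may adhere without merging. Conversely, every solution of this problem is a limit, as long as the central hole has not closed. For almost every radial datum no adhesion occurs, and the Hele-Shaw flow is the limit through all topological changes. But there are smooth data with a continuum of limits, among them a smooth shell that moves faster than the Hele-Shaw law allows, by a factor as large as we wish. The conditional convergence theorem is therefore false without its energy assumption, even for well-prepared data.
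\end{abstract}

\maketitle

\section{Introduction}
This paper is about the limit $\eps\to0$ of the Keller-Segel system
\begin{equation}\label{eq:KS}
\begin{cases}
\pa_t\rho+\div j=0,\qquad \eps j=-\na P(\rho)+\rho\na\phi & \mbox{in }\Omega\times(0,\infty),\\
\phi-\eps^2\Delta\phi=\rho & \mbox{in }\Omega\times(0,\infty),\\
j\cdot \mathbf n=\na\phi\cdot \mathbf n=0 & \mbox{on }\pa\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, and $P(\rho)=\frac12\rho^m$ with $m>2$. The function $\rho$ is a density of cells and $\phi$ is the concentration of the chemical that attracts them. Other positive values of the diffusion, sensitivity and degradation constants reduce to these by scaling.

Mellet \cite{M} proved that the energy $\J_\eps$ of \eqref{eq:KS} $\Gamma$-converges to a multiple $\gamma\,\Per$ of the perimeter, and that solutions of bounded energy converge along subsequences to a characteristic function $\chi_{E(t)}$. He also showed that $E(t)$ is a weak solution of the Hele-Shaw problem with surface tension
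\begin{equation}\label{eq:HS}
\Delta p=0\ \mbox{ in }E(t),\qquad p=\gamma H,\quad V=-\na p\cdot\nu\ \mbox{ on }\pa E(t)\cap\Omega,
\end{equation}
where $H$ is the mean curvature and $V$ the normal velocity, provided that
\begin{equation}\label{eq:EA}
\lim_{\eps\to0}\int_0^T\J_\eps(\rho^\eps(t))\,dt=\gamma\int_0^T\Per(E(t))\,dt .
\end{equation}
Assumptions of this type go back to Luckhaus and Sturzenhecker \cite{LS}. They underlie the derivations of \eqref{eq:HS} and its variants from time discretizations \cite{O,CL,JKM}, from degenerate Cahn-Hilliard equations \cite{KL,EP} and from chemotaxis models \cite{KMW,M,JM2}. Two questions come with them. Does \eqref{eq:EA} hold if the energy converges at $t=0$? If it does not, is the limit still governed by \eqref{eq:HS}?

\medskip

We show that the answer to both questions is no, and we find what replaces \eqref{eq:HS} when $\Omega$ is a ball and the data are radial.

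The new effect can be explained heuristically as follows. Two aggregates separated by an empty gap of width $h$ attract each other through the tails of $\phi$, with a force of order $\eps^{-1}e^{-h/\eps}$ per unit area. A gap of width about $\eps|\log\eps|$ is invisible in the limit, but it can transmit any tension $\lambda\geq0$. Since the mobility $\rho$ vanishes in the gap, no mass crosses it and the pressure may jump there. Its two faces keep their surface tension and continue to drive the flow. We call this state \emph{adhesion}. Our results are the following.
\begin{itemize}
\item Every limit of well-prepared radial solutions solves, for all times, a Hele-Shaw problem with adhesion. Every solution of that problem is such a limit, until the central hole closes (Theorem \ref{thm:main}).
\item For almost every finite union of concentric shells, \eqref{eq:EA} holds for all $T$, and the limit is the Hele-Shaw flow in which shells merge when they meet (Theorem \ref{thm:generic}).
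\item There are smooth data for which well-prepared solutions have a continuum of limits. In these limits a smooth shell moves much faster than \eqref{eq:HS} predicts, and may split at an arbitrary time (Theorem \ref{thm:counter}).
\end{itemize}

\medskip

The closest earlier results concern equations whose mobility does not degenerate. For the radial Cahn-Hilliard equation with constant mobility, Stoth \cite{S} and Chen \cite{C} obtained the Mullins-Sekerka problem globally in time with no energy assumption. Theorem \ref{thm:counter} shows that the analogous statement for \eqref{eq:KS} is false. Bronsard and Stoth \cite{BS} constructed radial Allen-Cahn interfaces of high multiplicity, which still move by mean curvature. For the elliptic-parabolic Keller-Segel model, whose limit is the volume preserving mean curvature flow, Jang and Mellet \cite{JM1} removed \eqref{eq:EA} in dimensions $2$ and $3$ by allowing multiplicities in a varifold formulation.

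We use the Modica-Mortola structure found in \cite{M}, and our way of tracking radial layers by their energy follows the tradition of \cite{BK,S}. The specific difficulties here are to show that no mass leaks through a gap, and that the energy released when a gap collapses is dissipated on the spot. To construct adhesive states, which are unstable, we observe that the limit problem has unique solutions \emph{backward} in time. This allows a degree argument in the spirit of Wa\.zewski's method \cite{W}.

All our results concern radial solutions, and the data of Theorem \ref{thm:counter} are exceptional. We do not know whether \eqref{eq:EA} holds for generic data without symmetry.

\section{Notations and main results}
From now on $\Omega=B_R$. We use the variables
$$r=|x|,\qquad z=r^d/d\in[0,Z],\qquad s(z)=r^{d-1},\qquad \kappa(z)=s'(z)=(d-1)/r .$$
Integrals over $\Omega$ and perimeters are divided by $|\mathbb S^{d-1}|$. Thus $dx=dz$ for radial functions, the sphere at $z$ has area $s(z)$, and $\pa_r=s\,\pa_z$. Radial sets are identified with subsets of $[0,Z]$. We write $M(z,t)=\int_0^z\rho\,dz'$ for the mass function.

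\subsection{The energy and weak solutions}
Let
$$f(\rho)=\frac{\rho^m}{2(m-1)},\qquad a=\frac{m-2}{2(m-1)},\qquad W(\rho)=f(\rho)+a\rho-\frac{\rho^2}2\qquad(\rho\ge0).$$
Then $W\ge0$ vanishes only at $0$ and $1$, and $W'(0)>0$, $W''(1)>0$. As in \cite{M}, we set
$$g(u)=\min_{\rho\ge0}\Big[W(\rho)+\frac12(\rho-u)^2\Big]=\frac{u^2}2-f^*(u-a),\qquad F(u)=\int_0^u\sqrt{2g},\qquad\gamma=F(1),$$
where $f^*(u)=\sup_{\rho\geq0}(\rho u-f(\rho))$. The minimum is attained at $\rho=(f^*)'(u-a)$. The function $g$ has nondegenerate wells at $0$ and $1$. We denote by $\Theta$ the solution of $\Theta'=\sqrt{2g(\Theta)}$, $\Theta(0)=\frac12$. The energy density, energy, chemical potential and dissipation are
$$e=\frac1\eps\Big[W(\rho)+\frac12(\rho-\phi)^2\Big]+\frac\eps2|\na\phi|^2,\qquad \J_\eps(\rho)=\int_\Omega e,\qquad \mu=\frac{f'(\rho)+a-\phi}{\eps},\qquad D=\int_\Omega\frac{|j|^2}\rho .$$
Note that $j=-\rho\na\mu$ where $\rho>0$. For a sequence $\eps_n\to0$ we write $J_n(t)=\J_{\eps_n}(\rho_n(t))$, and we often omit the index $n$ elsewhere.

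We recall the following from \cite[Theorems 2.3, 2.4 and Proposition 4.2]{M}. The total mass is normalized to $1$ there, which plays no role in the proofs.

\begin{theorem}[\cite{M}]\label{thm:M}
For every nonnegative $\rho_{in}\in L^\infty(\Omega)$, \eqref{eq:KS} has a global bounded weak solution with $\J_\eps(\rho(t))+\int_0^tD\le\J_\eps(\rho_{in})$.

If $J_n(0)$ is bounded and $\rho_n(0)\to\chi_{E_{in}}$ in $L^1$, then along a subsequence $\rho_n\to\chi_{E(t)}$ in $L^1(\Omega)$, locally uniformly in $t\geq 0$, and $j_n\rightharpoonup j$ in $L^2(0,\infty;L^{4/3})$. The limit satisfies the continuity equation, $j=0$ outside $E(t)$, and $\int_0^t\int|j|^2\le\liminf\int_0^tD_n$. If \eqref{eq:EA} holds, then
\begin{equation}\label{eq:weakHS}
\int_0^T\!\!\int_\Omega j\cdot\xi-\langle p,\div\xi\rangle=-\gamma\int_0^T\!\!\int_{\pa^*E(t)}(\div\xi-\nu\otimes\nu:D\xi)
\end{equation}
for all smooth $\xi$ tangent to $\pa\Omega$ and compactly supported in time. Here $p$ is the limit of $\rho_n\mu_n$, up to a function of time.
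\end{theorem}

Two more facts, both at fixed $\eps$, are proved in the appendix.

\begin{proposition}\label{prop:basic}
{\rm(i)} Bounded weak solutions are unique, hence radial if $\rho_{in}$ is radial. For data with a given mass and a given $L^\infty$ bound, $(\rho_{in},t)\mapsto(M(\cdot,t),\phi(\cdot,t))$ is continuous from $L^1\times[0,\infty)$ to $C^0\times C^0$.

{\rm(ii)} We have $\rho\in C([0,\infty);L^m)$, and for every smooth $\zeta(x)$ and $0\le t_1<t_2$,
\begin{equation}\label{eq:local}
\Big[\int\zeta e\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\zeta\frac{|j|^2}\rho=\int_{t_1}^{t_2}\!\!\int(\mu j-\eps\phi_t\na\phi)\cdot\na\zeta .
\end{equation}
\end{proposition}

\subsection{The limit problem}
Given volumes $\ell_1,\dots,\ell_N>0$, we set $L_i=\ell_1+\dots+\ell_i$. A \emph{configuration} is a vector $\y=(y_1,\dots,y_N)$ such that
$$y_1\ge0,\qquad h_i:=y_{i+1}-y_i-\ell_i\ge0\quad(1\le i<N),\qquad y_N+\ell_N<Z .$$
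It represents the union of shells $E(\y)=\bigcup_i[y_i,y_i+\ell_i]$. The first shell is a ball if $y_1=0$. The $i$-th \emph{gap} is \emph{closed} if $h_i=0$. The energy of $\y$ is
$$U(\y)=\gamma\sum_i\big(s(y_i)+s(y_i+\ell_i)\big).$$
It equals $\gamma\Per(E(\y))$ when no gap is closed. Each closed gap adds twice its area, multiplied by $\gamma$.

\begin{definition}
A sequence of bounded nonnegative radial densities is \emph{well prepared} for $\y$ if $\rho_n\to\chi_{E(\y)}$ in $L^1$, $\J_{\eps_n}(\rho_n)\to U(\y)$, and for each closed gap there are points $z_n\to y_{i+1}$ with $\phi_n(z_n)\to0$.
\end{definition}
When no gap is closed, this is the usual notion.

For one shell $[y,y+\ell]$ with $y>0$, the flux $-s^2p_z$ in \eqref{eq:HS} is constant in space and equals $\dot y$. Hence \eqref{eq:HS} reads
\begin{equation}\label{eq:S}
\dot y=-S(y,\ell),\qquad S(y,\ell)=\gamma\,\frac{\kappa(y)+\kappa(y+\ell)}{K(y,\ell)},\qquad K(y,\ell)=\int_y^{y+\ell}\frac{dz}{s^2}.
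\end{equation}
A ball is stationary. We write $K_i=K(y_i,\ell_i)$ and $S_i=S(y_i,\ell_i)$.

\begin{definition}\label{def:adh}
An \emph{adhesive solution} is a continuous curve of configurations $\y(t)$, together with merging times $T_1,\dots,T_{N-1}\in[0,\infty]$, with the following properties. Let $T_0=\inf\{t:y_1(t)=0\}$. Then $\y$ is locally absolutely continuous away from $T_0$, and there are functions $\lambda_i(t)$ such that for a.e.\ $t$
\begin{equation}\label{eq:adh}
\begin{cases}
K_i\dot y_i=-\gamma\big[\theta_{i-1}\kappa(y_i)+\theta_i\kappa(y_i+\ell_i)\big]+\lambda_i-\lambda_{i-1} & (1\le i\le N),\\
\lambda_i\ge0\mbox{ and }\lambda_ih_i=0\ \mbox{ if }t<T_i,\qquad h_i=0\ \mbox{ if }t\geq T_i & (1\le i<N).
\end{cases}
\end{equation}
Here $\theta_i=\mathbf 1_{\{t<T_i\}}$ for $1\le i<N$, $\theta_0=\theta_N=1$ and $\lambda_0=\lambda_N=0$. For $t\ge T_0$ the equation for $\dot y_1$ is replaced by $y_1=0$.
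\end{definition}

After $T_i$ the multiplier $\lambda_i$ is free, and adding equations $i$ and $i+1$ gives the equation of one shell of volume $\ell_i+\ell_{i+1}$. We denote by $\hat\y(t)$ the configuration obtained by fusing the shells across all gaps with $T_i\le t$.

A closed gap that has not merged can only pull on its neighbors, with tension $\lambda_i$. This is the opposite sign to the reaction of an obstacle, and it is the source of non-uniqueness. Touching shells have the same $\dot y_i$ almost everywhere. Adding \eqref{eq:adh} over a maximal group of touching shells therefore shows that all the $y_i$ are nonincreasing.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $m>2$.

{\rm(i)} Let $\rho_n$ solve \eqref{eq:KS} with initial data well prepared for a configuration $\y^0$. There are a subsequence and an adhesive solution $\y$ on $[0,\infty)$, with $\y(0)=\y^0$, such that $\rho_n(t)\to\chi_{E(\y(t))}$ in $L^1$, locally uniformly in $t$. Moreover, $\rho_n(t_n)$ is well prepared for $\hat\y(t)$ whenever $t_n\to t\notin\{T_0,\dots,T_{N-1}\}$.

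{\rm(ii)} Conversely, let $\y$ be an adhesive solution on $[0,T]$ such that $y_1(T)>0$ and $\y(0)$ has no closed gap. There are initial data $0\le\rho^\eps_{in}\le1$ of mass $L_N$, well prepared for $\y(0)$, such that $\rho^\eps(t)\to\chi_{E(\y(t))}$ in $L^1$ as $\eps\to0$, uniformly on $[0,T]$. The last assertion of {\rm(i)} holds for $t<T$.
\end{theorem}

The \emph{Hele-Shaw flow with coalescence} is the adhesive solution in which each $T_i$ is the first time at which $h_i=0$. In other words, shells move by \eqref{eq:S} and are fused when they meet.

\begin{theorem}\label{thm:generic}
For every $N$, the following holds for Lebesgue almost every $(\y^0,\ell_1,\dots,\ell_N)$. All solutions with initial data well prepared for $\y^0$ converge, for all times, to the Hele-Shaw flow with coalescence, and \eqref{eq:EA} holds for every $T$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d\geq2$, $m>2$ and let $k\ge2$ be an integer. There are a smooth set $E_{in}\Subset\Omega$ and times $0<t_*<T$ with the following property. For every $t'\in(t_*,T]$ there are initial data with
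$$\rho_{in}^\eps\to\chi_{E_{in}}\mbox{ in }L^1,\qquad \J_\eps(\rho^\eps_{in})\to\gamma\Per(E_{in}),$$
whose solutions converge on $[0,T]$ to $\chi_{E(t)}$, where:

{\rm(i)} for $t_*\le t\le t'$, $E(t)$ is a single shell, which moves smoothly with at least $k-\frac12$ times the speed given by \eqref{eq:HS};

{\rm(ii)} for $t'<t\le T$, $E(t)$ consists of $k$ disjoint shells.

\noindent Both \eqref{eq:EA} and \eqref{eq:weakHS} fail for these solutions.
\end{theorem}

We make three comments on the last theorem.
\begin{enumerate}
\item If $t'<T$, the perimeter of the limit jumps upward at $t'$.
\item Restarting at a time in $(t_*,t')$ gives data of bounded energy that converge to a smooth shell, and whose limit has the wrong velocity from the initial time. The mass can be made equal to $1$ by dilating $x$ and $\eps$ by the same factor.
\item The pressure in \eqref{eq:weakHS} takes the same value in the hole and outside the shell, as \eqref{eq:HS} requires. Weak formulations that use only divergence free fields $\xi$ lose this information. They do not constrain the speed of a radial shell at all.
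\end{enumerate}

\section{Estimates for radial solutions}\label{sec:radial}
In this section $\rho$ is a radial solution with energy at most $\bar J$, the point $z_0>0$ is fixed, and $\eps$ is small. Constants depend only on $d,m,R,\bar J,z_0$. We write $j$ for the radial component of the flux. We set $D(t)=\infty$ on the null set of times at which the formula for $j$ in \eqref{eq:KS} fails. If $D(t)<\infty$, then $P(\rho(t))\in H^1$, so $\rho(t)$ is continuous and $\phi(t)$ is $C^2$ away from the origin.

\subsection{The energy density and the normal stress}
The properties of $W$ give the pointwise bounds $\rho\le C(1+\eps e)$ and
\begin{align}
\rho+\rho^m+\phi^2+\eps^2\phi_r^2&\le C\eps e\qquad\mbox{where }\phi\le3/4,\label{eq:low}\\
(\rho-1)^2+(\phi-1)^2+\eps^2\phi_r^2&\le C\eps e\qquad\mbox{where }\phi\ge1/4.\label{eq:high}
\end{align}
We also have the Modica-Mortola inequality
\begin{equation}\label{eq:MM}
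e\ge s\,|F(\phi)_z| .
\end{equation}
Since $\|\rho-\phi\|_{L^2}^2\le C\eps$, the functions $\rho_n$ and $\phi_n$ have the same $L^1$ limits. For a sequence well prepared for $\y$, \eqref{eq:MM} therefore gives
\begin{equation}\label{eq:conc}
e_n\,dz\rightharpoonup\gamma\sum_i\big(s(y_i)\delta_{y_i}+s(y_i+\ell_i)\delta_{y_i+\ell_i}\big).
\end{equation}
It follows that $\phi_n\to\chi_{E(\y)}$ locally uniformly away from these points and from the origin.

The central quantity is the normal stress
$$\Pi=\frac1{2\eps}\big(\rho^m-\phi^2+\eps^2\phi_r^2\big).$$
Since $\eps^2\phi_{rr}=\phi-\rho-\eps^2\kappa\phi_r$, it satisfies the force balance
\begin{equation}\label{eq:force}
\Pi_r=-j-\kappa\,\eps\phi_r^2 .
\end{equation}
At an interior local minimum of $\phi$ we have $\phi_r=0$ and $\rho\le\phi$. Hence
\begin{equation}\label{eq:min}
\tfrac12(\phi^2-\phi^m)\le-\eps\Pi\le\tfrac12\phi^2\qquad\mbox{at such a point.}
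\end{equation}

\begin{lemma}\label{lem:apriori}
On $[z_0,Z]$ we have $\phi+\eps|\phi_r|\le C$. For every fixed $L\ge1$ and $\eps$ small,
\begin{gather}
\eps|\Pi|\le C\big(L^{-1/2}+\eps+(L\eps^3D)^{1/2}\big),\qquad\rho^m\le C\big(1+(\eps^3D)^{1/2}\big),\label{eq:Pi}\\
|\phi_t|\le C\eps^{-3/2}D^{1/2}.\label{eq:phit}
\end{gather}
\end{lemma}
\begin{proof}
The bound on $\phi$ follows from \eqref{eq:MM}. The bound on $\eps\phi_r$ follows from $|(\eps^2\phi_r^2)_r|\le Ce$ and the boundary condition.

Any interval of length $L\eps$ contains a point where $\eps e\le C/L$. At this point $\eps|\Pi|\le CL^{-1/2}$, by \eqref{eq:low} and \eqref{eq:high}. The interval carries mass at most $CL\eps$, so $\int|j|\le C(L\eps D)^{1/2}$ on it. Now \eqref{eq:force} gives the first bound in \eqref{eq:Pi}. Taking $L=1$ gives the second.

For $z_1\ge z_0$, let $\mathcal G\ge0$ be the radial solution of $\mathcal G-\eps^2\Delta\mathcal G=\delta_{z_1}$ with Neumann condition. Then $\int\mathcal G=1$ and $\phi_t(z_1)=\int j\,\mathcal G_r$. The function $\eps^2s\,\mathcal G_r$ equals $\int_0^z\mathcal G$ for $z<z_1$ and $-\int_z^Z\mathcal G$ for $z>z_1$. So $\mathcal G$ increases up to $z_1$ and then decreases. In particular $\int_0^z\mathcal G\le z/z_1$ for $z<z_1$, and $|\mathcal G_r|\le C\eps^{-2}$ everywhere. As $\mathcal G$ has mass one, $\mathcal G\le C/\eps$, and so $\int|\mathcal G_r|\le C/\eps$. Therefore
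$$\int\rho\,\mathcal G_r^2\le C\int(1+\eps e)\mathcal G_r^2\le C\eps^{-3},$$
and \eqref{eq:phit} follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Profiles}
A sequence of times $t_n$ is called \emph{calm} if $\eps_n^3D_n(t_n)\to0$. By \eqref{eq:Pi}, along a calm sequence $\rho$ is bounded and $\eps\Pi\to0$, uniformly on $[z_0,Z]$.

\begin{lemma}\label{lem:profile}
Let $t_n$ be calm and let $r_n$ stay in a compact subset of $(0,R)$. Along a subsequence, $(\rho_n,\phi_n)(r_n+\eps_n\,\cdot\,,t_n)$ converges in $C^0_{loc}(\R)\times C^1_{loc}(\R)$ to a pair $(\bar\rho,u)$ of one of three types:
\begin{itemize}
\item a \emph{constant}, $\bar\rho=u\equiv0$ or $1$;
\item a \emph{layer}, $u=\Theta(c\pm\cdot)$ and $\bar\rho=(f^*)'(u-a)$;
\item a \emph{bump}, with $u(\pm\infty)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The rescaled $\phi_n$ are bounded in $W^{2,\infty}_{loc}$. Since $\eps\Pi\to0$, the rescaled $\rho_n$ converge locally uniformly as well. The limit is bounded, has finite energy and satisfies
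$$u''=u-\bar\rho,\qquad 2P(\bar\rho)=u^2-u'^2,\qquad\mbox{hence}\qquad P(\bar\rho)'=\bar\rho u'.$$
If $\bar\rho\equiv0$, then $u\equiv0$. Otherwise $u>0$, and on a component $A$ of $\{\bar\rho>0\}$ we have $f'(\bar\rho)=u-c$ for a constant $c$.

Suppose that $A$ has a finite right endpoint $\beta$. Then $u>c=u(\beta)$ on $A$ and $|u'(\beta)|=u(\beta)$, so $u'(\beta)=-u(\beta)$. To the right of $\beta$, $P(\bar\rho)$ cannot increase while $u'<0$. Thus $\bar\rho=0$ and $u=c\,e^{\beta-\cdot}$ on $[\beta,\infty)$. A finite left endpoint is treated in the same way. So if $A$ is bounded, $u$ is a bump.

If $A$ is unbounded, finiteness of the energy gives a sequence in $A$ along which $(\bar\rho,u)$ tends to $(0,0)$ or $(1,1)$. In the first case $c=0$ and $f^*(u)=P(\bar\rho)\le u^2/2$ for arbitrarily small $u>0$. This is impossible, because $f^*(u)$ is a multiple of $u^{m/(m-1)}$ and $m>2$. In the second case $c=1-f'(1)=a$. Then $\bar\rho=(f^*)'(u-a)$ on $\R$ and $u'^2=2g(u)$. The bounded positive solutions of this equation are $1$ and the layers.
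\end{proof}

\section{Proof of Theorem \ref{thm:main}(i) - Part 1: motion between mergers}
Theorem \ref{thm:main}(i) will follow by iterating a local statement. Throughout, we work along a subsequence given by Theorem \ref{thm:M}.

\begin{proposition}\label{prop:local}
For every configuration $\y^*$ there is $\delta>0$ with the following property. Let $\y^0$ have the same volumes as $\y^*$, with $|\y^0-\y^*|\le\delta$, and with $y_1^0=0$ if $y_1^*=0$. Let $\rho_n(0)$ be well prepared for $\y^0$. Then, along a subsequence, there is $\sigma\in[0,\delta]$ such that:

{\rm(a)} on $[0,\sigma]$ we have $E(t)=E(\y(t))$, where $\y\in H^1(0,\sigma)$ is an adhesive solution with no merging;

{\rm(b)} $\rho_n(t_n)$ is well prepared for $\y(t)$ whenever $t_n\to t<\sigma$;

{\rm(c)} if $\sigma<\delta$, there are times $t_n\to\sigma$ such that $\rho_n(t_n)$ is well prepared for a configuration obtained from $\y(\sigma)$ by fusing across at least one closed gap.
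\end{proposition}

We prove (a) and (b) in this section and (c) in the next.

\subsection{Windows and the stopping time}
Let $z_0=y_1^*/2$ if $y_1^*>0$. In the \emph{ball case} $y_1^*=0$, let $z_0=\ell_1/2$. The \emph{nodes} are the positive numbers among the $y_i^*$ and $y_i^*+\ell_i$. A node is \emph{double} if it is a closed gap, and \emph{simple} otherwise.

Put $b=a/4<1/8$, and let $\eta\in(0,b/4)$ be small, depending only on $\y^*$. The constants $C$ in this subsection do not depend on $\eta$. Each node $z^*$ has a \emph{window} $I=[z^*-\eta,z^*+\eta]$, and we write $2I=[z^*-2\eta,z^*+2\eta]$. The components of $[z_0,Z]\setminus\bigcup2I$ are called \emph{zones}. Each zone lies inside or outside $E^*=E(\y^*)$, and its length is bounded below independently of $\eta$.

The limit mass function is $1$-Lipschitz in $z$, and $\int|M(z,t)-M(z,0)|\,dz\le C\sqrt t$ by the continuity equation. So we can choose $\delta$ such that, for $t\le\delta$ and $n$ large,
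\begin{equation}\label{eq:close}
\sup_z|M(z,t)-M^*(z)|\le\eta/10,\qquad J_n(t)\le U(\y^*)+\eta,
\end{equation}
where $M^*$ is the mass function of $E^*$. As $\phi_n\to\chi_{E(t)}$ in $L^1$, we deduce that, uniformly for $t\le\delta$:
\begin{equation}\label{eq:points}
\begin{array}{c}\mbox{each interval of length $\eta/4$ inside (outside) $E^*$}\\ \mbox{contains a point where $\phi_n=1+o(1)$ (where $\phi_n=o(1)$).}\end{array}
\end{equation}

For a double window $I$, let $G_I(t)=\min_I\phi_n(\cdot,t)$, and let $z_I(t)$ be the leftmost minimum point. At $t=0$ we have $G_I\to0$, and $\phi_n\to1$ on $\pa I$. Let $\sigma_n$ be the largest time in $[0,\delta]$ up to which
\begin{equation}\label{eq:stop}
G_I\le\eta\quad\mbox{ and }\quad\phi_n\ge3/4\mbox{ on }\pa I\qquad\mbox{for all double windows }I.
\end{equation}
We may assume that $\sigma_n\to\sigma$.

Let $t\le\sigma_n$. By \eqref{eq:MM}, \eqref{eq:points} and \eqref{eq:stop}, the energy in $2I$ is at least $\gamma s(z^*)-C\eta$ for a simple node and $2\gamma s(z^*)-C\eta$ for a double node. In view of \eqref{eq:close}, this accounts for all the energy up to $C\eta$. Hence the variation of $F(\phi)$ is at most $C\eta$ on each zone. On $2I$ it is at most $\gamma+C\eta$ or $2\gamma+C\eta$, according to the type of the node.

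For each double window, cut $2I$ in two at $z_I(t)$. We call \emph{sides} these pieces and the intervals $2I$ of the simple nodes. There is one side for each boundary sphere of each shell. At the two ends of a side, $F(\phi)$ is within $C\eta$ of $0$ and of $\gamma$. For $\eta$ small and $n$ large, we conclude that for all $t\le\sigma_n$:
\begin{equation}\label{eq:mono}
\begin{array}{c}|\phi-\chi_{E^*}|\le b/4\mbox{ on the zones, and on each side $\phi$ never moves}\\ \mbox{by more than $b/4$ against its overall direction.}\end{array}
\end{equation}
Consider a point of a side where $b\le\phi\le\frac12$. By \eqref{eq:mono}, $\phi\ge3b/4$ on an interval of fixed length starting from that point. The limit in Lemma \ref{lem:profile} is then neither a constant nor a bump:
\begin{equation}\label{eq:layer}
\mbox{at calm times $t_n\le\sigma_n$, the profile at any point where $b\le\phi\le\tfrac12$ is a layer.}
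\end{equation}

\subsection{No mass crosses a gap}
\begin{lemma}\label{lem:leak}
If $I$ is the double window of the $i$-th gap, then $M_n(z_I(t),t)\to L_i$ uniformly for $t\le\sigma_n$.
\end{lemma}
\begin{proof}
At $t=0$ there are points with $\phi_n\to0$ and $M_n\to L_i$. Between these points and $z_I(0)$ we have $\phi\le b$ by \eqref{eq:mono}, so the mass there is $O(\eps)$ by \eqref{eq:low}. This proves the claim at $t=0$.

Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,b]$ and to $1$ on $[2b,\infty)$. Define $\zeta=1$ to the left of $I$, $\zeta=\vartheta(\phi)$ from the left end of $I$ to $z_I(t)$, and $\zeta=0$ beyond $z_I(t)$. By \eqref{eq:mono} and the continuity of $\phi$, the point $z_I(t)$ can be frozen locally in time without changing $\zeta$. So $\zeta$ is an admissible test function. Let
$$Q(t)=\int\zeta\rho\,dz,\qquad A(t)=\int_{\{b\le\phi\le2b,\ z\le z_I(t)\}\cap I}\rho\,dz .$$
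By \eqref{eq:low}, $Q=M_n(z_I(t),t)+O(\eps)$ and $A\le C\eps$. Lemma \ref{lem:apriori} gives
\begin{equation}\label{eq:Q}
|\dot Q|\le C\eps^{-1}(AD)^{1/2}+C\eps^{-3/2}D^{1/2}A\le C\eps^{-1}(AD)^{1/2}.
\end{equation}
If $D\ge\eps^{-2}$, this is at most $C\eps^{1/2}D$.

Suppose now that $D\le\eps^{-2}$. Every sequence of such times is calm. By \eqref{eq:mono} and \eqref{eq:layer}, for $n$ large the set $\{b\le\phi\le3b\}$ in the side to the left of $z_I(t)$ is an interval $B$ on which $|\phi_r|\ge c/\eps$. Since $3b<a$, we also have $\sup_B\rho=o(1)$, uniformly over such times. We use $u=\phi$ as the variable on $B$, and set
$$Y(u)=\int_b^u\rho\,d\phi,\qquad\beta=\eps\int_B|j|\,dr\le C\eps^{3/2}D^{1/2}.$$
Integrating $\rho\phi_r=P(\rho)_r+\eps j$ gives $Y\le P(\rho)+\beta$, and thus $Y'=\rho\ge(Y-\beta)_+^{1/m}$. If $Y(2b)>\beta$, this differential inequality forces $Y(3b)\ge c(b,m)>0$, which contradicts $\rho=o(1)$. So $Y(2b)\le\beta$ and $A\le C\eps\beta\le C\eps^{5/2}D^{1/2}$. By \eqref{eq:Q}, $|\dot Q|\le C\eps^{1/4}D^{3/4}$.

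Combining the two cases, $\int_0^{\sigma_n}|\dot Q|\le C\eps^{1/4}$.
\end{proof}

The lemma and \eqref{eq:close} give $|z_I(t)-z^*|\le\eta/2$. If $\phi=3/4$ at an endpoint of $I$, then \eqref{eq:mono} gives $\phi\le3/4+b/4$ between $z_I(t)$ and that endpoint, contrary to \eqref{eq:points}. Hence
\begin{equation}\label{eq:exit}
\sigma_n<\delta\quad\Longrightarrow\quad G_I(\sigma_n)=\eta\mbox{ for some double window }I.
\end{equation}

We can also identify the limit set for $t<\sigma$. By \eqref{eq:mono}, $\chi_{E(t)}=\chi_{E^*}$ on the zones, and $E(t)$ has one boundary point near each simple node. Near a double node, $E(t)$ omits one interval, possibly reduced to a point, which contains the limit points of $z_I(t)$. The mass function is constant in time on the empty zones, where $j=0$, and it equals $L_i$ on the omitted interval by Lemma \ref{lem:leak}. So $E(t)=E(\y(t))$ on $[z_0,Z]$ for a continuous curve $\y$ on $[0,\sigma]$. If $y_1^*>0$, there is no mass in $[0,z_0]$. In the ball case we only know for now that $y_1=z_0-M(z_0,t)\ge0$. Finally, $M_t=-sj$ shows that
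\begin{equation}\label{eq:flux}
\y\in H^1(0,\sigma),\qquad sj=\dot y_i\ \mbox{ on }[y_i,y_i+\ell_i]\cap[z_0,Z].
\end{equation}

\subsection{The equation of motion}
Extracting again, we may assume that $J_n(t)\to\mathcal E(t)$ for every $t$, and that for a.e.\ $t$ the constant sequence $t$ is calm. Let $\mathcal R=\mathcal E-U(\y)$. In the ball case we replace $y_1$ by $0$ in this definition, and the index $i$ of a shell runs over $i\ge2$ in the equations below. By \eqref{eq:close}, $\mathcal R\le C\eta$.

\begin{lemma}\label{lem:motion}
We have $\mathcal R=0$ on $[0,\sigma)$, and statement {\rm(a)} holds.
\end{lemma}
\begin{proof}
\emph{Step 1: the layers.} Fix a calm time $t<\sigma$. On each side, choose a point where $\phi=\frac12$. By \eqref{eq:mono}, \eqref{eq:low} and Lemma \ref{lem:leak}, it converges to the corresponding endpoint $\bar z$ of a shell of $\y(t)$. The profile there is a layer. As $\Theta'>0$, the distance from this point to any $z_I(t)$ is much larger than $\eps$. Each layer contributes $s(\bar z)\int\Theta'^2=\gamma s(\bar z)$ to $\int e$, and the same amount to $\int\eps\phi_r^2$. Therefore $\mathcal R(t)\ge0$, and the energy outside the layers is asymptotically at most $\mathcal R(t)$. In the ball case we obtain in addition
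\begin{equation}\label{eq:ball}
\mathcal R\ge\gamma\big(s(y_1+\ell_1)-s(\ell_1)\big).
\end{equation}

\emph{Step 2: the force balance.} If the $i$-th gap has a double window $I$, set $\lambda_i^n=-\Pi(z_I(t),t)$. For the other gaps, for the hole ($i=0$) and for the exterior ($i=N$), let $\lambda_i^n$ be the mean of $-\Pi$ over the corresponding empty zone. Integrating \eqref{eq:force}, we get
\begin{equation}\label{eq:bal}
\lambda_i^n-\lambda_{i-1}^n=\int\psi_i\,\frac{j_n}s\,dz+\int\psi_i\,\frac\kappa s\,\eps\phi_r^2\,dz .
\end{equation}
The function $\psi_i$ equals $1$ around the $i$-th shell. On either side it drops to $0$, by a jump at $z_I(t)$ or linearly across an empty zone.

On an empty zone $|\Pi|\le Ce$ by \eqref{eq:low}. The corresponding $\lambda_i^n$ are thus bounded, and $\limsup|\lambda^n_i|\le C\mathcal R$ a.e.\ by Step 1. It follows from \eqref{eq:bal} that all the $\lambda_i^n$ are bounded in $L^2$ in time, so we may assume that they converge weakly.

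For a double window, \eqref{eq:min} gives $0\le\lambda_i^n\le G_I^2/2\eps$. Suppose that $h_i(t)>0$, and let $\varphi\geq0$ be a nonzero test function supported in the open gap. On its support $\phi\le b$ by \eqref{eq:mono}, so \eqref{eq:low} gives
$$\int\varphi\phi=\int\varphi\rho+\eps^2\int\phi\Delta\varphi\le C(t)\eps .$$
Hence $G_I(t)\le C(t)\eps$ and $\lambda^n_i(t)\to0$. The weak limit therefore satisfies $\lambda_i\ge0$ and $\lambda_ih_i=0$.

The function $\psi_i$ differs from the indicator of $[y_i,y_i+\ell_i]$ on a set whose $\rho_n$-mass tends to $0$. By the Cauchy-Schwarz inequality and \eqref{eq:flux}, the first integral in \eqref{eq:bal} converges weakly to $K_i\dot y_i$. The second is bounded and is described by Step 1. We now set $\lambda_i=0$ for the indices without a double window, and obtain
\begin{equation}\label{eq:err}
K_i\dot y_i=-\pa_iU(\y)+\lambda_i-\lambda_{i-1}+\omega_i,\qquad|\omega_i|\le C\mathcal R,
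\end{equation}
where $\pa_iU=\gamma(\kappa(y_i)+\kappa(y_i+\ell_i))$ and $C$ is independent of $\eta$.

\emph{Step 3: Gronwall's lemma.} The energy inequality and \eqref{eq:flux} give $\mathcal E(t)\le U(\y^0)-\int_0^t\sum K_i\dot y_i^2$. Together with \eqref{eq:err}, this yields
$$\mathcal R(t)\le-\int_0^t\sum_i\dot y_i\,(\lambda_i-\lambda_{i-1}+\omega_i).$$
Since $\dot h_i=0$ a.e.\ on $\{h_i=0\}$, we have $\lambda_i(\dot y_i-\dot y_{i+1})=0$ a.e. So the $\lambda$ terms cancel, except for a term $+\int_0^t\lambda_1\dot y_2$ in the ball case.

That term is nonpositive. Indeed, add \eqref{eq:err} over the maximal group of touching shells $2,3,\dots$. This gives $(\sum K_i)\dot y_2=-\sum\pa_iU-\lambda_1+O(\eta)<0$ for $\eta$ small.

In all cases $\mathcal R(t)\le C\int_0^t|\dot\y|\,\mathcal R$, so $\mathcal R=0$ a.e. Since $\mathcal E$ is monotone and $U(\y)$ is continuous, $\mathcal R=0$ on $[0,\sigma)$. Thus $\omega_i=0$. In the ball case \eqref{eq:ball} gives $y_1=0$, so that $[0,z_0]\subset E(t)$.
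\end{proof}

By monotonicity of the energy, the lemma implies
\begin{equation}\label{eq:upper}
\limsup J_n(t_n)\le U(\y(t))\qquad\mbox{whenever }t_n\to t\le\sigma,
\end{equation}
with $J_n(t_n)\to U(\y(t))$ if $t<\sigma$.

\subsection{Filling a gap costs energy}
\begin{lemma}\label{lem:cost}
Let $t_n\le\sigma_n$ with $t_n\to t$. If $G_I(t_n)\ge\eta'>0$ for some double window, then $\limsup J_n(t_n)<U(\y(t))$.
\end{lemma}
\begin{proof}
Let $t_n'<t_n$ be the last time before $t_n$ at which $G_I=\eta'/2$. On $[t_n',t_n]$ we have $-\eps\Pi(z_I)\ge c>0$ by \eqref{eq:min}. Taking $L$ large in \eqref{eq:Pi}, we find $\eps^3D\ge c'>0$ on this interval. In particular $t_n-t_n'\le C\eps^3$. By \eqref{eq:phit},
$$\frac{\eta'}2\le C\int_{t_n'}^{t_n}\eps^{-3/2}D^{1/2}\le\frac C{\sqrt{c'}}\int_{t_n'}^{t_n}D=\frac C{\sqrt{c'}}\big(J_n(t_n')-J_n(t_n)\big).$$
It remains to apply \eqref{eq:upper} to $t_n'$.
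\end{proof}

If $t_n\to t<\sigma$, then $J_n(t_n)\to U(\y(t))$, so the lemma forces $G_I(t_n)\to0$. With Lemma \ref{lem:leak}, this proves (b).

\section{Proof of Theorem \ref{thm:main}(i) - Part 2: mergers}
\subsection{Proof of Proposition \ref{prop:local}(c)}
Assume $\sigma<\delta$. By \eqref{eq:exit} and Lemma \ref{lem:cost},
\begin{equation}\label{eq:drop}
\limsup J_n(\sigma_n)<U(\y(\sigma)).
\end{equation}
We must show that the energy released is not stored anywhere else, either in a new gap or in a compression of the bulk.

\medskip
\emph{Step 1: two times.} If $\sigma_n\le\eps^{5/2}$, let $t_1=0$. Otherwise choose $t_1\in[\sigma_n-\eps^{5/2},\sigma_n]$ with $D(t_1)\le C\eps^{-5/2}$. In the second case $t_1$ is calm, so $G_I(t_1)\to0$ by \eqref{eq:min}. In both cases, \eqref{eq:upper}, \eqref{eq:MM} and Lemma \ref{lem:leak} show that $\rho_n(t_1)$ is well prepared for $\y(\sigma)$.

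Since $\int D\le C$, there is $\tau$ such that $t_2=t_1+\tau$ satisfies
\begin{equation}\label{eq:tau}
2\eps^{5/2}\le\tau\le\eps^{9/4},\qquad\tau D(t_2)\le C/|\log\eps| .
\end{equation}
The time $t_2$ is calm, $t_2>\sigma_n$, and $\rho_n(t_2)\to\chi_{E(\y(\sigma))}$.

\medskip
\emph{Step 2: the energy does not travel.} Let $\zeta\ge0$ be smooth, radial and constant near the origin. On the support of $\na\zeta$, Lemma \ref{lem:apriori} gives $\eps|\mu|\le C(1+\eps^{3/2}D^{1/2})$. We also have $\int|j|\le CD^{1/2}$ and $\int|\phi_r|\le C\eps^{-1/2}$. Using \eqref{eq:phit}, the right-hand side of \eqref{eq:local} is at most
$$C\int_{t_1}^{t_2}\big(\eps^{-1}D^{1/2}+\eps^{1/2}D\big)\le C\eps^{-1}\tau^{1/2}+C\eps^{1/2}\to0 .$$
So a weak limit $\bar e$ of $e_n(t_2)\,dz$ is bounded above by the measure \eqref{eq:conc} of $\y(\sigma)$. By \eqref{eq:MM}, the two measures agree except possibly at the closed gaps.

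Let $\bar z$ be a closed gap of $\y(\sigma)$. Let $A$ be a small closed interval around $\bar z$, inside its window and containing no other endpoint. We have $\phi_n(t_2)\to1$ locally uniformly on $A\setminus\{\bar z\}$. By \eqref{eq:min}, along a subsequence $\min_A\phi_n(t_2)$ tends to $0$ or to $1$. If it tends to $0$, then $\bar e(\{\bar z\})=2\gamma s(\bar z)$ by \eqref{eq:MM}. We claim that
\begin{equation}\label{eq:claim}
\min_A\phi_n(t_2)\to1\quad\Longrightarrow\quad\bar e(\{\bar z\})=0 .
\end{equation}
Given the claim, $\rho_n(t_2)$ is well prepared for the configuration obtained by fusing across the gaps of this second kind. By \eqref{eq:drop} there is at least one such gap, and (c) follows.

\medskip
\emph{Step 3: a convexity estimate.} Assume the hypothesis of \eqref{eq:claim}. By Lemma \ref{lem:profile}, $(\rho,\phi)(t_2)\to(1,1)$ uniformly on $A$. Let $\zeta$ be a cutoff supported in the interior of $A$ and equal to $1$ near $\bar z$. Put $\psi=\zeta\mu(t_2)$. Recall that $\eps\mu=W'(\rho)+\rho-\phi$ and $\mu_r=-j/\rho$. From \eqref{eq:high} and \eqref{eq:tau} we get
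\begin{equation}\label{eq:psi}
\|\psi\|_{L^2}\le C\eps^{-1/2},\qquad\|\psi_r\|_{L^2}=o(\tau^{-1/2}),\qquad\|\psi\|_{L^\infty}=o\big((\eps\tau)^{-1/4}\big),
\end{equation}
the last bound by interpolation. At time $t_2$, the equation for $\phi$ gives
$$\int\psi(\rho-1)=\frac1\eps\int\zeta\big[W'(\rho)(\rho-1)+(\rho-\phi)^2\big]+\eps\int\zeta\phi_r^2+\eps\int\zeta_r\phi_r(\phi-1).$$
The last term is $O(\eps)$ by \eqref{eq:high}, and $W'(\rho)(\rho-1)\ge W(\rho)$ near $\rho=1$. So
\begin{equation}\label{eq:convex}
\int\zeta e(t_2)\le\int\psi\,\big(\rho(t_2)-\rho(t_1)\big)+\int\psi\,\big(\rho(t_1)-1\big)+o(1).
\end{equation}
By \eqref{eq:Pi} and $\tau\ge\eps^3$, we have $\int_{t_1}^{t_2}\sup_A\rho\le C\tau$. The continuity equation then yields
\begin{equation}\label{eq:transport}
\Big|\int\varphi\,\big(\rho(t_2)-\rho(t_1)\big)\Big|\le C\tau^{1/2}\|\varphi_r\|_{L^2}\qquad\mbox{for all }\varphi\in H^1_0(A).
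\end{equation}
By \eqref{eq:psi}, the first term on the right of \eqref{eq:convex} tends to $0$.

\medskip
\emph{Step 4: the gap was narrow at time $t_1$.} Let $B$ be the smallest interval containing $A\cap\{\phi(t_1)<\frac12\}$. It shrinks to $\bar z$. By \eqref{eq:mono}, $\phi(t_1)\le\frac34$ on $B$, so $\int_B\rho(t_1)\le C\eps$.

Apply \eqref{eq:transport} to the function that equals $1$ on $B$ and decreases linearly to $0$ over a distance $w=(\tau/\eps)^{1/2}\to0$. On $A\setminus B$, both $\rho(t_1)-1$ and $\rho(t_2)-1$ have $L^2$ norm at most $C\eps^{1/2}$, by \eqref{eq:high}. Hence
\begin{equation}\label{eq:width}
|B|\le C\eps+C(\eps w)^{1/2}+C(\tau/w)^{1/2}\le C(\eps\tau)^{1/4}.
\end{equation}

\medskip
\emph{Step 5: conclusion.} Fix a small $\alpha>0$, and let $A_\alpha=A\cap\{|\phi(t_1)-1|\le\alpha\}$. At time $t_1$ the energy in $A$ tends to $2\gamma s(\bar z)$. By \eqref{eq:MM}, at least $2F(1-\alpha)s(\bar z)-o(1)$ of it lies in $\{\phi<1-\alpha\}$. So the energy in $A_\alpha$ is at most $C\alpha^2+o(1)$. By \eqref{eq:high} and \eqref{eq:psi},
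$$\int_{A_\alpha}|\psi|\,|\rho(t_1)-1|\le C\alpha+o(1).$$
On $A\setminus(A_\alpha\cup B)$, \eqref{eq:high} gives $|\rho(t_1)-1|\le C\eps e/\alpha$. With \eqref{eq:width} and \eqref{eq:psi}, we obtain
$$\int_{A\setminus A_\alpha}|\psi|\,|\rho(t_1)-1|\le C\|\psi\|_{L^\infty}\big(\eps/\alpha+(\eps\tau)^{1/4}\big)\to0 .$$
Letting $\alpha\to0$ in \eqref{eq:convex} proves \eqref{eq:claim}. \qed

\subsection{Iteration}
We apply Proposition \ref{prop:local} repeatedly. If $\sigma=\delta$, we restart at time $\delta/2$, using (b). If $\sigma<\delta$, we restart at the times given by (c), with the fused configuration, and we record $\sigma$ as the merging time of the fused gaps. The second case occurs at most $N-1$ times.

The outer radius does not increase. By compactness, $\delta$ can be taken bounded below as long as $y_1$ stays away from $0$, and also when $y_1=0$. So either the iteration covers $[0,\infty)$, or the restarting times accumulate at a time $T_0$ with $y_1(t)\to0$ as $t\uparrow T_0$.

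In the latter case, pass to a diagonal subsequence. Since $\chi_{E(t)}$ is continuous in $L^1$, the configuration has a limit at $T_0$, whose first shell is a ball. As $U$ is continuous, a diagonal argument in (b) gives times $t_n\to T_0$ at which $\rho_n$ is well prepared for this limit. We restart from these times. From then on $y_1=0$, so the iteration covers $[T_0,\infty)$. A last diagonal extraction completes the proof of Theorem \ref{thm:main}(i). \qed

\section{Proof of Theorem \ref{thm:main}(ii)}
\subsection{Backward uniqueness}
We describe the state of an adhesive solution at time $t$ by the vector
$$\Phi_t[\y]=\Big(y_1(t),\ \big(h_i(t)-(t-T_i)_+\big)_{1\le i<N}\Big)\in\R^N .$$
In this vector, a merged gap is given a negative width, equal to minus its age.

\begin{lemma}\label{lem:back}
Let $\y$ and $\tilde\y$ be adhesive solutions with the same volumes. If $\Phi_t[\y]=\Phi_t[\tilde\y]$ and $y_1(t)>0$, then $\y=\tilde\y$ on $[0,t]$ and $\min(T_i,t)=\min(\tilde T_i,t)$ for all $i$.
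\end{lemma}
\begin{proof}
At most one of $h_i(t)$ and $(t-T_i)_+$ is nonzero, so each is determined by their difference. Thus $\y(t)=\tilde\y(t)$, and the two solutions have the same $\theta_i$ on $[0,t)$. Let $v=\tilde\y-\y$ and $\Lambda_i=\tilde\lambda_i-\lambda_i$. Then
$$\sum_iv_i(\Lambda_i-\Lambda_{i-1})=-\sum_i\Lambda_i(\tilde h_i-h_i)=\sum_{i:\,\theta_i=1}(\tilde\lambda_ih_i+\lambda_i\tilde h_i)\ge0 .$$
On $[0,t]$ both $y_1$ and $\tilde y_1$ are bounded below, so the coefficients of \eqref{eq:adh} are smooth. Subtracting the two systems gives
$$\frac d{dt}\sum_i\tilde K_iv_i^2\ge-C\big(1+|\dot\y|+|\dot{\tilde\y}|\big)|v|^2 .$$
Since $v(t)=0$, Gronwall's lemma, applied backward in time, gives $v=0$.
\end{proof}

\subsection{A family of solutions}
Let $\y$ be as in Theorem \ref{thm:main}(ii). Let $\mathcal O\subset\R^N$ be a small open ball centered at $\y(0)$, such that each $\mathbf w\in\overline{\mathcal O}$ is a configuration with $w_1>0$ and no closed gap. Let $\mathrm d_{\mathbf w}$ be the signed distance to $\pa E(\mathbf w)$, positive inside. We define
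$$u=\Theta\Big(\frac{\mathrm d_{\mathbf w}+c}\eps\Big),\qquad\rho^\eps_{\mathbf w}=(f^*)'(u-a)\in[0,1].$$
The mass is strictly increasing in $c$, so there is a unique $c=O(\eps)$ for which it equals $L_N$. This $c$ depends continuously on $\mathbf w$.

For given $\rho$, the solution $\phi$ of the elliptic equation minimizes $\int(\rho-\phi)^2+\eps^2|\na\phi|^2$. Comparing it with $u$, as in \cite{M}, we find
$$\J_\eps(\rho^\eps_{\mathbf w})\le\int_\Omega\frac{g(u)}\eps+\frac\eps2|\na u|^2=U(\mathbf w)+O(\eps).$$
With \eqref{eq:MM}, this shows that $\rho^{\eps_n}_{\mathbf w_n}$ is well prepared for $\mathbf w$ whenever $\mathbf w_n\to\mathbf w$ and $\eps_n\to0$.

For the solution with initial datum $\rho^\eps_{\mathbf w}$, and with $\ell_{\min}=\min_i\ell_i$, set
\begin{gather*}
X_i(t)=\int_0^Z\min\Big\{1,\frac{(L_i-M)_+}{\ell_i}\Big\}dz-\frac{\ell_i}2,\qquad
\Gamma_i(t)=\min\Big\{1,\ \min_z\Big(\phi+\frac{2|M-L_i|}{\ell_{\min}}\Big)\Big\},\\
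\Phi^\eps_t(\mathbf w)=\Big(X_1(t),\ \Big(X_{i+1}(t)-X_i(t)-\ell_i-\int_0^t\Gamma_i\Big)_{1\le i<N}\Big).
\end{gather*}
By Proposition \ref{prop:basic}(i), $\Phi^\eps$ is continuous on $[0,T]\times\overline{\mathcal O}$.

Let $\eps_n\to0$, $\mathbf w_n\to\mathbf w$ and $t_n\to t$. By Theorem \ref{thm:main}(i), a subsequence of the solutions converges to an adhesive solution $\tilde\y$ starting from $\mathbf w$, and $X_i\to\tilde y_i$ uniformly. Consider a time at which the sequence is well prepared. If the $i$-th gap has not merged, there are points where $\phi\to0$ and $M\to L_i$, so $\Gamma_i\to0$. If it has merged, the points where $|M-L_i|\le\ell_{\min}/2$ stay in a compact subset of the interior of a fused shell. There $\phi\to1$ uniformly, so $\Gamma_i\to1$. By dominated convergence,
\begin{equation}\label{eq:Phi}
\Phi^{\eps_n}_{t_n}(\mathbf w_n)\to\Phi_t[\tilde\y].
\end{equation}

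\subsection{The degree argument}
We claim that, for $\eps$ small,
$$\Phi^\eps_t(\mathbf w)\ne\Phi_t[\y]\qquad\mbox{for all }\mathbf w\in\pa\mathcal O,\ t\in[0,T].$$
Otherwise, \eqref{eq:Phi} gives an adhesive solution $\tilde\y$ with $\tilde\y(0)\in\pa\mathcal O$ and $\Phi_t[\tilde\y]=\Phi_t[\y]$ for some $t\le T$. Lemma \ref{lem:back} then gives $\tilde\y(0)=\y(0)$, a contradiction.

The Brouwer degree $\deg(\Phi^\eps_t,\mathcal O,\Phi_t[\y])$ is therefore independent of $t$. At $t=0$, the map $\Phi^\eps_0$ converges uniformly to the invertible affine map $\mathbf w\mapsto(w_1,h_1(\mathbf w),\dots,h_{N-1}(\mathbf w))$. So the degree is $\pm1$, and there is $\mathbf w_\eps\in\mathcal O$ with $\Phi^\eps_T(\mathbf w_\eps)=\Phi_T[\y]$.

Take $\rho^\eps_{in}=\rho^\eps_{\mathbf w_\eps}$. By \eqref{eq:Phi} and Lemma \ref{lem:back}, every subsequential limit of these solutions coincides with $\y$ on $[0,T]$ and has the same merging times before $T$. In particular $\mathbf w_\eps\to\y(0)$, and the whole family converges. \qed

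\section{Proofs of Theorems \ref{thm:generic} and \ref{thm:counter}}
\subsection{Generic data}
In the Hele-Shaw flow with coalescence, call an \emph{event} a contact between two shells or the closing of the hole. We say that a configuration without closed gaps is \emph{regular} if no two events are simultaneous, and if at each contact the outer shell is strictly faster than the inner one. A ball has speed $0$.

A regular configuration has only one adhesive solution. Indeed, between events all the unmerged gaps are open and the shells move by \eqref{eq:S}. Suppose that, in the current fused configuration, the $i$-th gap closes and does not merge at once. Shortly afterwards,
$$\dot h_i=S_i-S_{i+1}-\lambda_i\big(K_i^{-1}+K_{i+1}^{-1}\big)<0,$$
with $S_i=K_i^{-1}=0$ for a ball. This contradicts $h_i\ge0$.

By Theorem \ref{thm:main}(i), the whole sequence then converges to the Hele-Shaw flow with coalescence. Moreover $J_n(t)\to U(\hat\y(t))=\gamma\Per(E(t))$ except at finitely many times, which gives \eqref{eq:EA}.

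It remains to see that almost every configuration is regular. We use induction on the number of parameters $(\y,\ell)$, which is $2N$, or $2N-1$ if the first shell is a ball. A single ball is regular. The first event takes place on one of the hyperplanes $\{h_i=0\}$ or $\{y_1=0\}$. Call a point of such a hyperplane \emph{bad} in any of three cases:
\begin{itemize}
\item it lies on another of these hyperplanes;
\item it is a contact with $S_i=S_{i+1}$;
\item the configuration left after the event is not regular.
\end{itemize}
Each case defines a null subset of the hyperplane. For the second, note that $S(y,\ell)$ is strictly decreasing in $\ell$. For the third, use the induction hypothesis: the new parameters are given by a surjective linear map on the hyperplane.

The volumes are constant until the first event. For fixed volumes, the configuration at a time $\tau>0$ before that event is a smooth function of $\tau$ and of the point reached on the hyperplane. By Fubini's theorem, the data that lead to a bad point form a null set. This proves Theorem \ref{thm:generic}. \qed

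\subsection{The counterexample}
By Theorem \ref{thm:main}(ii), it is enough to construct suitable adhesive solutions. Fix $z^*\in(0,Z)$. As $\ell\to0$,
\begin{equation}\label{eq:thin}
\ell\,S(y,\ell)\to2\gamma\kappa(y)s(y)^2=2\gamma(d-1)r^{2d-3}\qquad\mbox{in $C^1$ near }z^*,
\end{equation}
where $r$ is the radius corresponding to $y$. The limit has a positive derivative.

Take $N=k(k+1)/2$ shells with the same small volume $\ell$. Place them in contact at time $t_*$, at $y_i=z^*+(i-1)\ell$. By \eqref{eq:thin}, $S_1<\dots<S_N$. Solving \eqref{eq:S} backward for a short time $t_*$ therefore opens all the gaps. This defines $E_{in}$ and the solution on $[0,t_*]$.

At time $t_*$, merge the shells into $k$ consecutive blocks of volumes $\ell,2\ell,\dots,k\ell$, listed from the inside out. From now on the indices refer to the blocks. For $\ell$ small, \eqref{eq:thin} gives $S_1>\dots>S_k$, and this order persists up to a time $T>t_*$ under the motions considered below. On $[t_*,t']$, keep the blocks in contact and set
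$$\dot y_i=-\bar S,\qquad\bar S=\frac{\sum_jK_jS_j}{\sum_jK_j},\qquad\lambda_i=\sum_{j\le i}K_j(S_j-\bar S).$$
Then $\lambda_k=0$, and $\lambda_i>0$ for $i<k$ because the $S_j$ decrease. So \eqref{eq:adh} holds. After $t'$, set all $\lambda_i=0$. Since $\dot h_i=S_i-S_{i+1}>0$, the blocks separate. This is an adhesive solution on $[0,T]$.

On $[t_*,t']$ the set $E(t)$ is the single shell $[y_1,y_1+N\ell]$, and
$$\frac{\bar S}{S(y_1,N\ell)}=\frac{\sum_{j=1}^k\big(\kappa(y_j)+\kappa(y_j+j\ell)\big)}{\kappa(y_1)+\kappa(y_1+N\ell)}\ \ge\ k-\frac12$$
for $\ell$ and $T-t_*$ small. This proves (i) and (ii). On $(t_*,t')$ the energy converges to $U(\hat\y(t))>\gamma\Per(E(t))$, and at other times its lower limit is at least $\gamma\Per(E(t))$. So \eqref{eq:EA} fails.

Finally, we test \eqref{eq:weakHS} with $\xi=\beta(z,t)\,s^{-1}x/|x|$, for which $\div\xi=\beta_z$. We take $\beta$ compactly supported in $(0,Z)\times(t_*,t')$ and equal to a function $\beta_0(t)$ near $E(t)$. On the support of $\beta_z$ we have $\phi\to0$ uniformly. There $|\rho\mu|\le Ce$ by \eqref{eq:low}, and $e\to0$ in $L^1$ by \eqref{eq:conc}. So $\langle p,\div\xi\rangle=0$, and \eqref{eq:weakHS} would give
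$$\int\beta_0\,K(y_1,N\ell)\,\big(\dot y_1+S(y_1,N\ell)\big)\,dt=0\qquad\mbox{for all }\beta_0 .$$
This contradicts $\dot y_1=-\bar S$. \qed

\appendix
\section{Two properties of weak solutions}
We prove Proposition \ref{prop:basic}. Here $\eps$ is fixed and constants may depend on it.

\medskip
\emph{Proof of (i).} Testing the equation with $\rho^{q-1}$, for $q\ge m+1$, gives
$$\frac d{dt}\int\rho^q+c\int\big|\na\rho^{(q+m-1)/2}\big|^2\le Cq\int\rho^{q+1},$$
with $c>0$ independent of $q$. Since $m>2$, Alikakos' iteration \cite{A} bounds $\rho$ in terms of $\|\rho_{in}\|_{L^\infty}$ and the parameters.

We now use the $H^{-1}$ method of \cite{BRB}. Let $\rho_1,\rho_2$ be bounded solutions with the same mass. Let $-\Delta\psi=\rho_1-\rho_2$ with Neumann condition, and put $Y=\int|\na\psi|^2$. As $P$ is increasing,
$$\frac\eps2\dot Y\le-\int\Delta\psi\,\na\phi_1\cdot\na\psi+\int\rho_2\na(\phi_1-\phi_2)\cdot\na\psi\le C\int|D^2\phi_1||\na\psi|^2+CY .$$
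There are no boundary terms in the integration by parts, because $\na\psi$ and $\na\phi_1$ are tangent to $\pa\Omega$. Elliptic regularity gives $\|\na\psi\|_{L^\infty}\le C$ and $\|D^2\phi_1\|_{L^q}\le Cq$ for $q\ge2$. Thus $\dot Y\le CqY^{1-1/q}$, and $Y(t)\le(Y(0)^{1/q}+Ct)^q$. Taking $q$ large gives uniqueness and continuous dependence in $H^{-1}$ on a time interval of fixed length, and then for all times. Together with the $L^\infty$ bound and $\rho_t\in L^2(0,T;(H^1)')$, this gives the continuity of $M$ and $\phi$.

\medskip
\emph{Proof of (ii).} We have $P(\rho),\phi_t\in L^2(0,T;H^1)$, and
$$e=\frac1\eps\Big[f(\rho)+a\rho-\rho\phi+\frac{\phi^2}2\Big]+\frac\eps2|\na\phi|^2 .$$
Let $f_\delta$ be the convex function with $f_\delta(0)=0$ and $f_\delta'=\max(f',f'(\delta))$. Then $f_\delta'(\rho)$ is a Lipschitz function of $P(\rho)$. The chain rule of Alt and Luckhaus \cite{AL} gives, for a.e.\ $t_1<t_2$,
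$$\Big[\int\zeta f_\delta(\rho)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int f_\delta'(\rho)\,j\cdot\na\zeta+\int_{t_1}^{t_2}\!\!\int_{\{\rho>\delta\}}\zeta\,\frac{j\cdot\na P(\rho)}\rho .$$
We can let $\delta\to0$, because $j/\sqrt\rho$ and $\na P(\rho)/\sqrt\rho$ belong to $L^2$. The other terms of $e$ are linear or quadratic and are differentiated directly. This proves \eqref{eq:local} for a.e.\ $t_1<t_2$.

By uniqueness, the energy inequality of Theorem \ref{thm:M} holds from any initial time, so the energy is nonincreasing. By \eqref{eq:local} with $\zeta=1$, it agrees a.e.\ with a continuous function. It is therefore continuous for $t>0$, and also at $t=0$ by lower semicontinuity. Hence $\|\rho(t)\|_{L^m}$ is continuous. As $\rho$ is weakly continuous, $\rho\in C([0,\infty);L^m)$, and \eqref{eq:local} extends to all times. \qed

\end{document}
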